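\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\diam}{diam}

\title{Permutation dot products at two scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Pohoata and of Carpenter, Defant and Kravitz: if $\{a_1,\dots,a_n\}$ and $\{b_1,\dots,b_n\}$ are $n$-element sets of reals, then $\sum_i a_ib_{\pi(i)}$ has $\Omega(n^3)$ different values as $\pi$ runs through $S_n$. Two chains of swaps produce at least $n^3/128$ values explicitly.
\end{abstract}

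\maketitle

\section{Introduction}\label{sec:intro}

Given $n$-element sets $A=\{a_1,\dots,a_n\}$ and $B=\{b_1,\dots,b_n\}$ of real numbers, write
\[
\Sigma(A,B):=\Bigl\{\sum_{i=1}^n a_i\,b_{\pi(i)}:\ \pi\in S_n\Bigr\}
\]
for the set of their \emph{permutation dot products}. Pohoata \cite{P26} and, independently, Carpenter, Defant and Kravitz \cite{CDK26} proved that $\abs{\Sigma(A,B)}\ge cn^3$ for an absolute constant $c>0$. This note gives a simpler proof, in the following explicit form.

\begin{theorem}\label{thm:main}
Let $A,B\subset\RR$ have $n$ elements each. For all positive integers $k,\ell$ with $2k+2\ell\le n$,
\[
\abs{\Sigma(A,B)}\ \ge\ (k+1)(\ell^2+1).
\]
In particular, $\abs{\Sigma(A,B)}\ge n^3/128$ for every $n\ge1$.
\end{theorem}

The exponent cannot be raised. When $A=B=\{1,\dots,n\}$, every permutation dot product is a positive integer no larger than $n^3$.

The weaker bound $n^{5/2-o(1)}$ follows from the anticoncentration estimates of Hunter, Pohoata and Zhu \cite{HPZ26} and of Do, Nguyen, Phan, Tran and Vu; see the discussion in \cite{P26}. Both earlier proofs of the cubic bound use disjoint transpositions to reduce to a problem about subset sums. In \cite{P26}, a random procedure selects increments with small additive energy, and a Hal\'asz-type theorem turns the energy bound into many subset sums. The shorter proof in \cite[Section~2]{CDK26} extracts a superadditive sequence of differences from each set. It then counts the subset sums of their termwise products through a packing estimate and the analysis of a recurrence $f(m)\ge f(m-1)+f(t(m))$, where $t(m)\sim(3m^2)^{1/3}$. The proof below needs no estimate for subset sums, no randomness and no recurrence.

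\subsection*{Proof overview}
We split each of $A$ and $B$ into two parts. Matching the closest pairs of $A$ with the middle of $B$ gives a set $X$ of $k+1$ values that lie close together. Matching the rest of $A$ with the two ends of $B$ gives a set $Y$ of $\ell^2+1$ values that lie far apart. The diameter of $X$ is smaller than every gap of $Y$, so the sums $x+y$ are all different. We construct $X$ and $Y$ in Section~\ref{sec:chains} and choose the splitting in Section~\ref{sec:proof}.

The individual ingredients have precedents. A chain of adjacent swaps gives the easy bound $\binom n2+1$, as noted in \cite{CDK26}. The lower bound on each step in Lemma~\ref{lem:long} appears in the work of Berger, Berkowitz, Devlin and Vu \cite[Section~3]{BBDV26}. Separating two scales at the product of a minimal gap of $A$ and a long difference of $B$ is the idea of \cite[Lemma~5.1]{P26}, and pairs are removed greedily, by a different rule, in \cite[Section~2.1]{CDK26}. What we add is a splitting that lets a whole chain of linear length fit inside each step of a chain of quadratic length.

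\subsection*{Notation}
For finite sets $X,Y\subset\RR$, put $X+Y:=\{x+y:x\in X,\ y\in Y\}$ and $\diam X:=\max X-\min X$. A set is \emph{$\delta$-separated} if any two of its elements differ by at least $\delta$.

\section{Two chains of swaps}\label{sec:chains}

We view a permutation as a perfect matching between $A$ and $B$, whose \emph{value} is the sum of $ab$ over the matched pairs $(a,b)$. If $a<a'$ and $b<b'$, we call the pairs $(a,b'),(a',b)$ \emph{crossed}. To \emph{uncross} them is to replace them by $(a,b),(a',b')$. This raises the value by
\begin{equation}\label{eq:swap}
ab+a'b'-ab'-a'b=(a'-a)(b'-b)>0.
\end{equation}
In both lemmas, $\delta$ and $M$ are positive reals.

\begin{lemma}[Short steps]\label{lem:short}
Let $\abs{A}=\abs{B}=2k$. Suppose that $A$ can be partitioned into $k$ pairs, each with difference at most $\delta$, and that $\diam B<M$. Then $\Sigma(A,B)$ contains a set $X$ with $\abs{X}=k+1$ and $\diam X<\delta M$.
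\end{lemma}

\begin{proof}
Write $B=\{b_1<\dots<b_{2k}\}$. For each $t$, match the $t$-th pair of $A$ with $\{b_{2t-1},b_{2t}\}$ in the crossed way. Now uncross these one at a time. By \eqref{eq:swap}, we pass through $k+1$ strictly increasing values, and the total increase is at most
\[
\delta\sum_{t=1}^k(b_{2t}-b_{2t-1})\le\delta\,(b_{2k}-b_1)<\delta M.\qedhere
\]
\end{proof}

\begin{lemma}[Long steps]\label{lem:long}
Let $\abs{A}=\abs{B}=2\ell$. Suppose that $A$ is $\delta$-separated, and that $B$ consists of $\ell$ ``low'' and $\ell$ ``high'' elements, each high element exceeding each low one by at least $M$. Then $\Sigma(A,B)$ contains a $\delta M$-separated set $Y$ with $\abs{Y}=\ell^2+1$.
\end{lemma}

\begin{proof}
Given a matching, list $A$ in increasing order and mark each element $\mathsf L$ or $\mathsf H$ according to whether its partner is low or high. Start from a matching that reads $\mathsf H\cdots\mathsf H\,\mathsf L\cdots\mathsf L$. Uncrossing an adjacent $\mathsf{HL}$ turns it into $\mathsf{LH}$ and, by \eqref{eq:swap}, raises the value by at least $\delta M$. Moving each $\mathsf H$ past each $\mathsf L$ takes $\ell^2$ such steps. Let $Y$ consist of the $\ell^2+1$ values visited.
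\end{proof}

\section{Proof of Theorem \ref{thm:main}: Splitting the two sets}\label{sec:proof}

Fixing a matching between $n-2k-2\ell$ elements of $A$ and as many elements of $B$ only adds a constant to all values, so we may assume that $n=2k+2\ell$.

Remove a closest pair of elements from $A$, then a closest pair from what remains, and so on, $k$ times in all. Let $A_1$ be the set of removed elements, let $A_2:=A\setminus A_1$, and let $\delta>0$ be the difference of the last pair removed. Deleting elements cannot decrease the minimum distance in a set. Hence every removed pair has difference at most $\delta$, and $A_2$ is $\delta$-separated.

Write $B=\{b_1<\dots<b_n\}$. Let $B_2$ consist of the $\ell$ lowest and the $\ell$ highest elements, and let $M:=b_{n-\ell+1}-b_\ell$ be the distance between these two groups. The middle part $B_1:=B\setminus B_2$ lies strictly between the groups, so $\diam B_1<M$.

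Take $X\subseteq\Sigma(A_1,B_1)$ from Lemma~\ref{lem:short} and $Y\subseteq\Sigma(A_2,B_2)$ from Lemma~\ref{lem:long}. Matchings of the two parts can be chosen independently, so $X+Y\subseteq\Sigma(A,B)$. Since $\diam X<\delta M$ and $Y$ is $\delta M$-separated, the translates $X+y$ with $y\in Y$ are pairwise disjoint. Therefore
\[
\abs{\Sigma(A,B)}\ \ge\ \abs{X}\abs{Y}=(k+1)(\ell^2+1).
\]

For the last assertion of the theorem, let $n\ge4$ be arbitrary and take $k=\ell=\lfloor n/4\rfloor$. Then $(k+1)(k^2+1)\ge(k+1)^3/2>n^3/128$. If $n\le3$, then $n^3/128<1$ and there is nothing to prove. \qed

\section{Concluding remarks}\label{sec:conclusion}

For large $n$ it is better to take $k=\lfloor n/6\rfloor$ and $\ell=2k$ in Theorem~\ref{thm:main}, which gives
\[
\abs{\Sigma(A,B)}\ \ge\ \Bigl(\frac1{54}-o(1)\Bigr)n^3.
\]
For $A=B=\{1,\dots,n\}$, the rearrangement inequality confines the values to the integers in an interval of length $(n^3-n)/6$. The bound above is thus asymptotically within a factor of $9$ of the true minimum. We do not know whether $1/54$ can be replaced by $1/6$.

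Carpenter, Defant and Kravitz \cite{CDK26} also extend the cubic bound to all fields of characteristic zero. Our argument depends on the ordering of $\RR$ and does not give that extension by itself. Their deduction uses the real case only through its statement, however, so Theorem~\ref{thm:main} can serve as its input.

\begin{thebibliography}{9}

\bibitem{BBDV26}
A.~Berger, R.~Berkowitz, P.~Devlin and V.~Vu,
\emph{Anti-concentration with respect to random permutations},
arXiv:2601.04384 (2026).

\bibitem{CDK26}
R.~Carpenter, C.~Defant and N.~Kravitz,
\emph{On the number of permutation-twisted dot products},
arXiv:2601.15276 (2026).

\bibitem{HPZ26}
Z.~Hunter, C.~Pohoata and D.~G.~Zhu,
\emph{A Hal\'asz-type theorem for permutation anticoncentration},
arXiv:2601.06019 (2026).

\bibitem{P26}
C.~Pohoata,
\emph{Distinct permutation dot products},
arXiv:2601.12445 (2026).

\end{thebibliography}

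\end{document}
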